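\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Nota}[Theo]{Notation}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}^2}
\def\Tg{{\mathcal T_g}}
\def\BB{{\mathcal B}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\KVol}{KVol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hol}{hol}

\title{Extremal curves for KVol on hyperbolic surfaces and translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is about the curves which realise KVol, the normalised supremum of the algebraic intersection of two closed curves divided by the product of their lengths. We prove the conjecture of Massart and Muetzel that the supremum is attained by simple closed geodesics on almost every closed hyperbolic surface. More precisely, the extremal pair exists, is unique and is locally constant outside a closed set of Hausdorff codimension one, and the surfaces with no extremal pair form a set of codimension exactly one. We also prove that, in genus at least two, the supremum is attained on every Veech surface, as predicted in \cite{BLM} and \cite{BP}, on every translation surface with one singularity, and almost everywhere on every Teichm\"uller disk.
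\end{abstract}

\section{Introduction}

Let $X$ be a closed oriented surface with a Riemannian metric, which may have conical singularities, and set
\begin{equation}\label{eq:KVol}
K(X):=\sup_{\alpha,\beta}\frac{\Int(\alpha,\beta)}{l(\alpha)\,l(\beta)},\qquad \KVol(X):=\Vol(X)\cdot K(X).
\end{equation}
Here $\alpha$ and $\beta$ run over the piecewise smooth closed curves, $\Int$ is the algebraic intersection and $l$ is the length. We call $(\alpha,\beta)$ an \emph{extremal pair} if it achieves the supremum. The invariant KVol goes back to Massart \cite{Mas} and to Massart and Muetzel \cite{MM}, who use it to compare the stable norm with the $L^2$-norm on homology. On a flat torus an extremal pair is a pair of orthogonal closed geodesics, so that almost no flat torus has one. Massart and Muetzel asked when extremal pairs exist, and conjectured that they do on almost every closed hyperbolic surface \cite[Question 1.8 and Conjecture 1.9]{MM}.

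The results known so far are of two kinds. For hyperbolic surfaces there are estimates. The growth of $K$ when a non-separating curve is pinched was found in \cite{MM}. Jiang and Pan \cite{JP} turned it into an asymptotic formula, showed that $K$ has a minimum on moduli space, and determined the order of this minimum in large genus (see also \cite{BKP}, and \cite{Tor} for the geometric intersection). These estimates do not decide whether the supremum is attained.

For translation surfaces there are exact computations, on particular families. They cover some square-tiled surfaces \cite{CKM}, double regular polygons \cite{BLM}, regular polygons \cite{Bou23,Bou25}, and, in the work of Boulanger and Pasquinelli \cite{BP}, Bouw--M\"oller surfaces with one singularity and some other surfaces made of convex polygons. Boulanger and Pasquinelli predict that every Veech surface of genus at least two has an extremal pair \cite[Remark 1.2]{BP}, and a heuristic argument in this direction is given in \cite[Remark 1.6]{BLM}.

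We prove both conjectures. Let $\Tg$ be the Teichm\"uller space of closed hyperbolic surfaces of genus $g\ge2$, which has dimension $6g-6$.

\begin{Theo}\label{theo:main}
There is a closed set $E\subset\Tg$ of Hausdorff dimension at most $6g-7$, invariant under the mapping class group, with the following property. Every point outside $E$ has a neighbourhood on which the geodesic representatives of two fixed simple closed curves form an extremal pair. Up to order and orientations, this is the only extremal pair of simple closed geodesics there.

In particular, the conjecture of Massart and Muetzel holds, and $\KVol$ is real analytic on an open set of full measure.
\end{Theo}

There really are exceptions, and the bound on their dimension is optimal.

\begin{Theo}\label{theo:sharp}
The set of surfaces in $\Tg$ with no extremal pair has Hausdorff dimension exactly $6g-7$. Further, for every integer $q\geq1$ there is a surface in $\Tg$ whose unique extremal pair of simple closed geodesics has algebraic intersection $q$.
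\end{Theo}

The proof also tells how far one has to look in order to compute KVol. Let $K_L(X)$ be the supremum in \eqref{eq:KVol} restricted to curves of length at most $L$.

\begin{Theo}\label{theo:rate}
For every compact set $Q\subset\Tg$ there are $C,\kappa>0$ such that, for all $L>0$, we have $0\le K-K_L\le Ce^{-\kappa L}$ on $Q$, and $K=K_L$ outside a subset of $Q$ of Lebesgue measure at most $Ce^{-\kappa L}$.
\end{Theo}

The proof of Theorem \ref{theo:main} has two steps. First, a geodesic which is shortest in its homology class can be cut and reassembled into loops of length at most $L$, at a cost which is exponentially small in $L$. If $K_L<K$, this produces two simple closed geodesics $\gamma,\gamma'$ with $\Int(\gamma,\gamma')\ne0$ which are both nearly extremal against the same third curve, all three having length at most $L$. The ratio $l(\gamma')/l(\gamma)$ is then exponentially close to a rational number of height $O(L^2)$.

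The second step shows that such a coincidence is unstable. The curves $\gamma$ and $\gamma'$ can only cross at tiny angles, and Wolpert's cosine formula then says that the derivative of $l(\gamma')$ under the twist along $\gamma$ is almost exactly $\Int(\gamma,\gamma')$. This is a non-zero integer, so the derivative is not small.

\subsection{Extremal pairs on translation surfaces}

By a singularity of a translation surface we mean a cone point of angle greater than $2\pi$.

\begin{Theo}\label{theo:veech}
Let $X$ be a translation surface of genus at least two. If $X$ is a Veech surface, or if $X$ has only one singularity, then it has an extremal pair. In the second case the pair can be chosen to consist of two saddle connections.
\end{Theo}

For all other translation surfaces we have:

\begin{Theo}\label{theo:disk}
\begin{enumerate}[label=(\roman*)]
\item In the Teichm\"uller disk of any translation surface of genus at least two, the surfaces with no extremal pair lie on a countable union of hyperbolic geodesics. Hence they form a null set for every $SL_2(\RR)$-invariant probability measure on a stratum.
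\item Every stratum with at least two singularities contains a surface with no extremal pair.
\end{enumerate}
\end{Theo}

The formulas of \cite{BLM} and \cite[Theorem 1.6]{BP} express KVol on a Teichm\"uller disk through the distance to a geodesic. Locally, this is a general phenomenon.

\begin{Cor}\label{cor:formula}
The Teichm\"uller disk of any translation surface of genus at least two has a dense open subset on which $\KVol$ is locally realised by a fixed pair of closed curves. If there is only one singularity, then on this subset $\KVol$ is locally a constant multiple either of $1/\cosh\dist(\cdot,\Gamma)$, for a geodesic $\Gamma$, or of the exponential of a Busemann function.
\end{Cor}

\subsection{Additional comments}

\paragraph{Comparison with Thurston's theorem.} The conjecture of \cite{MM} was inspired by Thurston's theorem that the maximally stretched lamination between two hyperbolic surfaces is almost always a simple closed curve \cite[\S10]{Thu}. We borrow from there, and from Birman and Series \cite{BS}, the principle of playing exponentially small errors against a polynomial number of simple curves. In Thurston's problem, however, there are two metrics, and the numerator of the ratio can be moved independently of the denominator. In \eqref{eq:KVol} the numerator does not move at all, and one metric governs both curves. The second step above is what deals with this.

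\paragraph{Other sources.} Equivariant $1$-Lipschitz functions are a standard tool in the study of the stable norm; see for instance \cite{DU,FLM}. The examples of Theorem \ref{theo:sharp} combine the long thin necks of Massart and Parlier \cite{MP} with the norm of McShane and Rivin \cite{MR}. Those of Theorem \ref{theo:disk} contain a slit torus; the stable norm of slit tori was studied by Montealegre \cite{Mon}.

\subsection{Organisation of the paper}

Section \ref{sec:prelim} collects the background. In Section \ref{sec:cut} we cut minimising geodesics into short loops, and in Section \ref{sec:hyp} we deduce Theorems \ref{theo:main} and \ref{theo:rate}. Theorem \ref{theo:sharp} is proved in Section \ref{sec:sharp}. Section \ref{sec:flat} treats translation surfaces and relies only on \S\ref{sec:defect}.

\section{Preliminaries}\label{sec:prelim}

All curves are oriented. We write $K$ for $K(X)$ when the surface is clear.

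\subsection{The stable norm and the defect of a path}\label{sec:defect}

Let $X$ be a closed hyperbolic surface or a translation surface. The \emph{stable norm} of $c\in H^1(X,\RR)$ is
\[ \|c\|:=\sup_\gamma \frac{c(\gamma)}{l(\gamma)},\]
where $\gamma$ runs over closed curves. We use the same notation for the dual norm on $H_1(X,\RR)$. Its unit ball $\BB$ is the closed convex hull of the classes $[\gamma]/l(\gamma)$, so by bilinearity
\begin{equation}\label{eq:maxB}
K=\max\{\Int(\xi,\zeta):\xi,\zeta\in\BB\}.
\end{equation}

\begin{Lem}\label{lem:calibration}
If $\|c\|\le1$, there is a $1$-Lipschitz function $f$ on the universal cover $\widetilde X$ such that $f(hp)=f(p)+c(h)$ for all $p\in\widetilde X$ and $h\in\pi_1(X)$.
\end{Lem}
\begin{proof}
Fix $o\in\widetilde X$ and let $f(p)=\inf_h\big(\dist(p,ho)+c(h)\big)$. Since $c(h)\ge-\dist(o,ho)$, the infimum is at least $-\dist(p,o)$. Both properties are then immediate.
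\end{proof}

\begin{Def}
Given $c$ with $\|c\|\le1$, we fix such a function $f$. The \emph{defect} of a path $a$ in $X$, one of whose lifts goes from $p$ to $q$, is
\[ \Delta_c(a):=l(a)-\big(f(q)-f(p)\big).\]
\end{Def}

The defect is additive under concatenation and satisfies $0\le\Delta_c(a)\le2l(a)$. For a closed curve, $\Delta_c(\gamma)=l(\gamma)-c(\gamma)$.

\begin{Nota}
For a closed curve $\beta$, the class $\Int(\cdot,\beta)/(K\,l(\beta))$ has norm at most $1$. We write $\Delta_\beta$ for the corresponding defect. Thus, for a closed curve $\gamma$,
\begin{equation}\label{eq:defect}
\Delta_\beta(\gamma)=l(\gamma)-\frac{\Int(\gamma,\beta)}{K\,l(\beta)}.
\end{equation}
\end{Nota}

\subsection{Minimising geodesics}\label{sec:minimising}

Let $X$ be hyperbolic. A \emph{multicurve} is a finite family of closed curves. It is \emph{minimising} if no multicurve in the same integral homology class is shorter. There are only finitely many closed geodesics of bounded length, and resolving a transverse crossing creates corners which can be shortened. Hence every integral class contains a minimising multicurve made of simple closed geodesics, any two of which are disjoint or equal. Each of them is itself minimising. By a \emph{minimising geodesic} we always mean a simple one.

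If $\alpha$ and $\beta$ are homologous to multicurves $\bigcup\alpha_i$ and $\bigcup\beta_j$, then
\begin{equation}\label{eq:bilinear}
\Int(\alpha,\beta)\le\Big(\max_{i,j}\frac{\Int(\alpha_i,\beta_j)}{l(\alpha_i)l(\beta_j)}\Big)\sum_i l(\alpha_i)\sum_j l(\beta_j).
\end{equation}
It follows that $K_L$, when it is positive, is attained by two minimising geodesics of length at most $L$. It also follows that a surface with an extremal pair has one made of minimising geodesics, and that every extremal pair of simple closed geodesics is of this kind.

\subsection{Length functions}\label{sec:lengths}

We identify $\Tg$ with $\RR^{6g-6}$ by Fenchel--Nielsen coordinates, using the logarithms of the lengths. For a simple closed curve $\gamma$, let $l_\gamma$ be its geodesic length function and $t_\gamma$ the vector field of the twist along $\gamma$. Let $Q\subset\Tg$ be a closed cube. We use the following classical facts, in which $C$ depends only on $Q$.

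\begin{enumerate}
\item[(T1)] On $Q$ the systole is at least $1/C$, and two distinct simple closed geodesics $\gamma,\gamma'$ cross at most $C\,l(\gamma)l(\gamma')$ times, because two segments shorter than half the systole cross at most once. In particular $K\le C$.
\item[(T2)] The set $\mathcal S_L$ of isotopy classes of essential simple closed curves which have length at most $L$ somewhere on $Q$ has at most $CL^{6g-6}$ elements. Indeed this holds on one surface \cite{Mir}, and the surfaces of $Q$ are uniformly bi-Lipschitz to each other.
\item[(T3)] The functions $\log l_\gamma$ are real analytic, and their first and second derivatives on $Q$ are bounded by $C$, independently of $\gamma$. Indeed, length functions of measured laminations depend continuously on the lamination in the $C^\infty$ topology on compact sets \cite[\S2]{Ker}, and the space of projective measured laminations is compact.
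\item[(T4)] (Wolpert \cite{Wol}.) We have $t_\gamma l_\gamma=0$ and, for $\gamma'\neq\gamma$,
\[ t_\gamma l_{\gamma'}=\sum_{p\in\gamma\cap\gamma'}\cos\theta_p,\]
where $\theta_p\in(0,\pi)$ is the counter-clockwise angle from the tangent line of $\gamma$ to that of $\gamma'$. Up to a universal factor, $t_\gamma$ is the Hamiltonian vector field of $l_\gamma$ for the Weil--Petersson symplectic form. With (T3), this gives $|t_\gamma|\le C\,l_\gamma$ on $Q$.
\end{enumerate}

\section{Cutting a minimising geodesic into short loops}\label{sec:cut}

In this section $X$ is a hyperbolic surface of genus $g$ whose systole is at least $s>0$. All constants depend only on $g$ and $s$, and we set $r=\min(s,1)/100$. We prove:

\begin{Prop}\label{prop:cut}
There are $\kappa,L_0>0$ such that, for $L\ge L_0$, every minimising geodesic $\gamma$ with $l(\gamma)>L$ is homologous to a multicurve $\gamma_1\cup\dots\cup\gamma_m$ with the following properties:
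\begin{enumerate}[label=(\roman*)]
\item $l(\gamma_j)\le L$ for all $j$, and $\sum_j l(\gamma_j)\le(1+e^{-\kappa L})\,l(\gamma)$;
\item $\Delta_c(\gamma_j)\le\Delta_c(\gamma)+e^{-\kappa L}$ for all $j$ and all classes $c$ with $\|c\|\le1$;
\item $\Int(\gamma_1,\gamma_j)\neq0$ for some $j$.
\end{enumerate}
\end{Prop}

\subsection{Short transversals}

We first recall why disjoint geodesics which come close to each other are almost parallel. Let $(t,\rho)$ be Fermi coordinates along a geodesic $A\subset\HH$. A geodesic which does not cross $A$ has an equation
\begin{equation}\label{eq:fermi}
\tanh\rho=ae^t+be^{-t},\qquad ab\ge0.
\end{equation}
If it comes within a small distance $\eps$ of the segment $\{|t|\le1\}$ of $A$, then $|a|+|b|=O(\eps)$, and so it is $O(\eps)$-close to $A$, in the $C^1$ sense, along this whole segment.

\begin{Lem}\label{lem:transversals}
There are $C,\eps_0>0$ such that, for every $\eps<\eps_0$ and every minimising geodesic $\gamma$, there are open geodesic segments $J_1,\dots,J_N$ of length $10\eps$, with $N\le C\log(1/\eps)$, such that:
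\begin{enumerate}[label=(\alph*)]
\item every point of $\gamma$ is at distance at most $3r$, along $\gamma$, from a point of $\gamma\cap\bigcup_iJ_i$;
\item for each $i$, all the intersections of $\gamma$ with $J_i$ are transverse and have the same sign.
\end{enumerate}
\end{Lem}

\begin{proof}
Complete $\gamma$ to a geodesic lamination with finitely many leaves whose complement consists of $4g-4$ ideal triangles. In an ideal triangle, the points within $\eps$ of the boundary have area $O(\eps\log(1/\eps))$: the three tips cut off by horocyclic arcs of length $\eps$ have area $\eps$ each, and outside the tips the sides have length $O(\log(1/\eps))$. Hence the $\eps$-neighbourhood of $\gamma$ has area $O(\eps\log(1/\eps))$.

For $p\in\gamma$, let $R(p)$ be the set of points reached from $p$ by moving at most $r$ along $\gamma$ and then at most $\eps$ perpendicularly. This box is embedded and has area at least $4r\eps$. Choose a maximal family $p_1,\dots,p_N$ whose boxes are pairwise disjoint. By the area bound, $N\le C\log(1/\eps)$. Let $J_i$ be the segment of length $10\eps$ centred at $p_i$ and perpendicular to $\gamma$.

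(a) Given $p\in\gamma$, the box $R(p)$ meets some $R(p_i)$. Lift the two boxes so that they still meet. Their centres $\tilde p$ and $\tilde p_i$ lie on lifts $A'$ and $A$ of $\gamma$, which do not cross. Some point of $A'$ within $r$ of $\tilde p$ is within $2\eps$ of a point of $A$ within $r$ of $\tilde p_i$. In Fermi coordinates centred at $\tilde p_i$, the equation \eqref{eq:fermi} of $A'$ therefore has $|a|+|b|\le3\eps$. So $A'$ crosses the lift of $J_i$, at distance at most $2r+O(\eps)\le3r$ from $\tilde p$.

(b) By \eqref{eq:fermi}, all the strands of $\gamma$ through $J_i$ are $O(\eps)$-close to the strand through $p_i$, and in particular transverse to $J_i$. Suppose that $\gamma$ crosses $J_i$ in opposite directions at $q$ and $q'$. Consider the arc of $\gamma$ of length $r$ which ends at $q$, and let $u$ be its origin. Consider also the arc of length $r$ which starts at $q'$, and let $u'$ be its end. These two arcs are disjoint and lie in an embedded disk, in which $\dist(u,u')=O(\eps)$. Remove them, and join $u$ to $u'$ and $q'$ to $q$ inside the disk. We get a multicurve homologous to $\gamma$ and shorter by $2r-O(\eps)>0$, which is a contradiction.
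\end{proof}

\subsection{Proof of Proposition \ref{prop:cut}}

Apply Lemma \ref{lem:transversals}, with $\eps$ to be chosen below. Take equally spaced points on $\gamma$, with a spacing between $7r$ and $14r$, and move each of them by at most $3r$ along $\gamma$ to a transversal. We obtain points $q_0,q_1,\dots,q_n=q_0$ and indices $i(k)$, with $i(n)=i(0)$, such that $q_k\in J_{i(k)}$. These points cut $\gamma$ into arcs $a_k$, from $q_{k-1}$ to $q_k$, whose lengths lie between $r$ and $20r\le1$.

View $a_k$ as an edge from $i(k-1)$ to $i(k)$ in a directed graph with vertices $1,\dots,N$. Then $\gamma$ is a closed walk. Follow it until a vertex is repeated for the first time, remove the cycle which has just been completed, and start again with the remaining closed walk. This partitions the edges into cycles of at most $N$ edges, and the first cycle consists of consecutive arcs of $\gamma$. In each cycle, join the end of each arc to the origin of the next one along the transversal given by their common vertex. We obtain closed curves $\gamma_1,\dots,\gamma_m$.

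Each $q_k$ is the origin of one join and the end of one join, both contained in $J_{i(k)}$. So the joins along each $J_i$ add up to a cycle in a segment, and $\sum_j[\gamma_j]=[\gamma]$. Each join has length at most $10\eps$, and there are $n\le l(\gamma)/r$ of them. Since the defect is additive and non-negative, we have, for a constant $C_1$,
\[ l(\gamma_j)\le N(1+10\eps)\le C_1\log\frac1\eps,\qquad \sum_jl(\gamma_j)\le\Big(1+\frac{10\eps}{r}\Big)l(\gamma),\]
\[ \Delta_c(\gamma_j)\le\Delta_c(\gamma)+20\eps N.\]
Choosing $\eps=e^{-L/C_1}$ and $\kappa=1/(2C_1)$ gives (i) and (ii) for large $L$.

It remains to prove (iii). The curve $\gamma_1$ consists of an arc of $\gamma$, from a point $q\in J_i$ to a point $q'\in J_i$, followed by the segment of $J_i$ from $q'$ to $q$. We have $q\neq q'$ because $l(\gamma_1)\le L<l(\gamma)$. Push the arc slightly to the left of $\gamma$, keeping its endpoints on $J_i$, so that it becomes disjoint from $\gamma$. By Lemma \ref{lem:transversals}(b) the two endpoints move in the same direction along $J_i$, so the new closing segment contains exactly one of $q$ and $q'$. The perturbed curve thus meets $\gamma$ at least once. It does so only along the closing segment, and always with the same sign. Hence
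\[ 0\ne\Int(\gamma_1,\gamma)=\sum_j\Int(\gamma_1,\gamma_j),\]
which gives (iii). \qed

\begin{Cor}\label{cor:approx}
For $L\ge L_0$ we have $0\le 1-K_L/K\le2e^{-\kappa L}$.
\end{Cor}
\begin{proof}
Given two minimising geodesics, decompose by Proposition \ref{prop:cut} those which are longer than $L$, and apply \eqref{eq:bilinear}. This gives $K\le(1+e^{-\kappa L})^2K_L$.
\end{proof}

\section{Extremal pairs on hyperbolic surfaces}\label{sec:hyp}

We now prove Theorems \ref{theo:main} and \ref{theo:rate}. Fix a closed cube $Q\subset\Tg$, and take the constants $r$ and $\kappa$ of Section \ref{sec:cut} for a lower bound of the systole on $Q$. The letter $C$ denotes constants depending only on $Q$, the number $L$ is assumed to be large in terms of $Q$, and
\[ \eta:=e^{-\kappa L}.\]

\begin{Def}
A surface is \emph{$L$-regular} if $K_L=K$ and every extremal pair of simple closed geodesics consists of curves of length at most $L$.
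\end{Def}

\subsection{A coincidence between two lengths}

\begin{Prop}\label{prop:coincidence}
Assume that $X\in Q$ is not $L$-regular. Then there are simple closed geodesics $\gamma,\gamma'$ of length at most $L$ with $\Int(\gamma,\gamma')\ne0$, a class $c$ with $\|c\|\le1$, and integers $1\le p,p'\le CL^2$, such that
\[ \Delta_c(\gamma)+\Delta_c(\gamma')\le8L\eta\qquad\text{and}\qquad\Big|\log\frac{l(\gamma')}{l(\gamma)}-\log\frac{p'}{p}\Big|\le CL\eta.\]
\end{Prop}

\begin{proof}
We first find minimising geodesics $\alpha,\beta$ such that
\[ M:=\max(l(\alpha),l(\beta))>L\qquad\text{and}\qquad\Int(\alpha,\beta)=K_M\,l(\alpha)l(\beta).\]
If $K_L<K$, choose $M'$ with $K_{M'}>K_L$, and take minimising geodesics of length at most $M'$ which realise $K_{M'}$. If $K_L=K$, take an extremal pair of simple closed geodesics one of which is longer than $L$. Replacing $(\alpha,\beta)$ by $(\beta,-\alpha)$ if necessary, we may assume $l(\alpha)=M$. By \eqref{eq:defect} and Corollary \ref{cor:approx},
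\[ \Delta_\beta(\alpha)=M(1-K_M/K)\le2Me^{-\kappa M}\le2L\eta.\]

Apply Proposition \ref{prop:cut} to $\alpha$. It gives two closed curves of length at most $L$, with non-zero algebraic intersection, on each of which $\Delta_\beta\le3L\eta$. Replace each of them by a minimising multicurve. This increases neither the total length nor the total defect. We may then choose one component $\gamma$ of the first and one component $\gamma'$ of the second with $\Int(\gamma,\gamma')\ne0$. As defects are non-negative, $\Delta_\beta(\gamma)$ and $\Delta_\beta(\gamma')$ are at most $3L\eta$.

Next we replace $\beta$ by a short curve. Let $\bigcup\beta_j$ be given by Proposition \ref{prop:cut}, or be $\beta$ itself if $l(\beta)\le L$. By \eqref{eq:defect},
\begin{align*}
\sum_jl(\beta_j)\Delta_{\beta_j}(\gamma)&=l(\gamma)\sum_jl(\beta_j)-\frac{\Int(\gamma,\beta)}K\\
&\le l(\beta)\big(\Delta_\beta(\gamma)+\eta\,l(\gamma)\big)\le4L\eta\,l(\beta),
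\end{align*}
and the same holds for $\gamma'$. Since $\beta$ is minimising, $\sum_jl(\beta_j)\ge l(\beta)$. Therefore one of the curves $\beta_j$, which we call $\delta$, satisfies $\Delta_\delta(\gamma)+\Delta_\delta(\gamma')\le8L\eta$. This is the first inequality. Finally set
\begin{align*}
p&=\Int(\gamma,\delta)=K\,l(\delta)\big(l(\gamma)-\Delta_\delta(\gamma)\big),\\
p'&=\Int(\gamma',\delta)=K\,l(\delta)\big(l(\gamma')-\Delta_\delta(\gamma')\big).
\end{align*}
The lengths of $\gamma$ and $\gamma'$ are at least $1/C$. So $p$ and $p'$ are positive integers bounded by $KL^2$, and the second inequality follows by taking their quotient.
\end{proof}

\subsection{The effect of a twist}

\begin{Prop}\label{prop:twist}
Let $\gamma,\gamma'$ be simple closed geodesics with distinct images on $X\in Q$, and let $\|c\|\le1$. Then, at $X$,
\[ \big|t_\gamma l_{\gamma'}-\Int(\gamma,\gamma')\big|\le C\,l(\gamma)l(\gamma')\big(\Delta_c(\gamma)+\Delta_c(\gamma')\big).\]
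\end{Prop}

\begin{proof}
Write $\Delta=\Delta_c(\gamma)+\Delta_c(\gamma')$. At a point $p\in\gamma\cap\gamma'$, let $\phi_p\in(0,\pi)$ be the angle between the two oriented tangent vectors, and let $\sigma_p=\pm1$ be the sign of the intersection. The angle $\theta_p$ of (T4) is $\phi_p$ if $\sigma_p=1$, and $\pi-\phi_p$ if $\sigma_p=-1$. Hence
\begin{equation}\label{eq:cosine}
\Int(\gamma,\gamma')-t_\gamma l_{\gamma'}=\sum_p\sigma_p(1-\cos\phi_p).
\end{equation}
Consider the path which follows $\gamma$ for a length $r$ up to $p$, and then follows $\gamma'$ for a length $r$. Its defect is at most $\Delta$. Since $f$ is $1$-Lipschitz, the distance $d$ between the endpoints of a lift satisfies $2r-\Delta\le d\le2r$. By the hyperbolic law of cosines,
\[ (1-\cos\phi_p)\sinh^2r=\cosh2r-\cosh d\le\Delta\sinh2r.\]
So each term of \eqref{eq:cosine} is at most $C\Delta$ in absolute value, and (T1) bounds the number of terms.
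\end{proof}

Set $u_{\gamma,\gamma'}=\log(l_{\gamma'}/l_\gamma)$. For the curves of Proposition \ref{prop:coincidence}, the error in Proposition \ref{prop:twist} is at most $CL^3\eta\le1/2$, whereas $|\Int(\gamma,\gamma')|\ge1$. As $t_\gamma l_\gamma=0$, we get $|t_\gamma u_{\gamma,\gamma'}|\ge1/(2L)$ at $X$. Since $|t_\gamma|\le CL$, this gives a lower bound on $du_{\gamma,\gamma'}$.

We conclude that, for a suitable constant $C_0$, every surface of $Q$ which is not $L$-regular belongs to the set $Z_L$ defined as the union of the closed sets
\begin{equation}\label{eq:slab}
\Big\{X\in Q:\ \Big|u_{\gamma,\gamma'}(X)-\log\frac{p'}p\Big|\le C_0L\eta,\quad|du_{\gamma,\gamma'}(X)|\ge\frac1{C_0L^2}\Big\}
\end{equation}
over all $\gamma,\gamma'\in\mathcal S_L$ and all integers $1\le p,p'\le C_0L^2$.

\begin{Lem}\label{lem:volume}
The set of points of $Q$ within distance $\eta$ of $Z_L$ has volume at most $CL^{12g-3}\eta$.
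\end{Lem}

\begin{proof}
Consider one of the sets \eqref{eq:slab}, and write $u=u_{\gamma,\gamma'}-\log(p'/p)$, $\mu=1/(2C_0L^2)$ and $n=6g-6$. By (T3), the points of $Q$ within $\eta$ of this set satisfy $|u|\le CL\eta$ and $|du|\ge\mu$. Again by (T3), we can divide $Q$ into equal cubes, of side comparable to $\mu$, on each of which $du$ oscillates by at most $\mu/(2\sqrt n)$.

If one of these cubes contains a point where $|du|\ge\mu$, then some partial derivative of $u$ has absolute value at least $\mu/(2\sqrt n)$ on the whole cube. Each segment of the cube parallel to the corresponding axis meets $\{|u|\le CL\eta\}$ in length at most $CL\eta/\mu$. So this set occupies a proportion at most $CL\eta/\mu^2\le CL^5\eta$ of the cube. Finally, by (T2) there are at most $CL^{12g-8}$ sets of the form \eqref{eq:slab}.
\end{proof}

\subsection{Proof of Theorems \ref{theo:main} and \ref{theo:rate}}

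Every compact set lies in a cube. So Theorem \ref{theo:rate} follows from Corollary \ref{cor:approx} and Lemma \ref{lem:volume}, after decreasing $\kappa$ and increasing $C$.

We turn to Theorem \ref{theo:main}. Let $E_0\subset\Tg$ be the set of points $X$ such that, for every $L$, every neighbourhood of $X$ contains a surface which is not $L$-regular. Since $Z_L$ is closed, the part of $E_0$ in the interior of $Q$ is contained in $Z_L$ for every large $L$. By Lemma \ref{lem:volume}, for every small $\eta$ it can be covered by
\[ C\,\eta^{-(6g-7)}\,|\log\eta|^{12g-3}\]
balls of radius $\eta$. As $Q$ is arbitrary, $E_0$ has Hausdorff dimension at most $6g-7$.

Let $E$ be the set of points which have no neighbourhood as in the theorem. It is closed and invariant under the mapping class group. A point outside $E_0$ has a relatively compact neighbourhood $V$ made of $L$-regular surfaces, for some $L$. By (T2), every surface of $V$ has an extremal pair of simple closed geodesics, and all such pairs belong to a fixed finite list. To each unordered pair of unoriented curves $\{\alpha,\beta\}$ in this list we attach the positive analytic function
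\[ F_{\alpha,\beta}=\frac{|\Int(\alpha,\beta)|}{l_\alpha l_\beta}.\]
Different pairs give different functions on $\Tg$. Indeed, suppose $\alpha\notin\{\alpha',\beta'\}$. Take a pants decomposition containing $\alpha$, with all twists equal to zero, and let $l_\alpha\to0$ while the other pants curves keep a fixed length. Then $l_\beta=O(|\log l_\alpha|)$, so $F_{\alpha,\beta}\to\infty$. On the other hand $l_{\alpha'}$ and $l_{\beta'}$ stay bounded below by the collar lemma, so $F_{\alpha',\beta'}$ stays bounded.

A point of $V$ at which these finitely many functions take distinct values does not belong to $E$. Hence $E\cap V$ is contained in a finite union of proper analytic subsets of $\Tg$, which have Hausdorff dimension at most $6g-7$. Countably many such sets $V$ cover $\Tg\setminus E_0$, and the theorem follows. \qed

\section{Hyperbolic surfaces with no extremal pair}\label{sec:sharp}

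In this section we prove Theorem \ref{theo:sharp}. The upper bound on the dimension is part of Theorem \ref{theo:main}. For the lower bound, we determine the extremal homology classes on an open set of surfaces with a thin handle.

Let $\sigma$ be a simple closed curve which separates a one-holed torus $T$ from a subsurface $T'$, and let $\alpha\subset T$ be a non-separating simple closed curve. We use Fenchel--Nielsen coordinates for a pants decomposition containing $\alpha$ and $\sigma$, and write $\eps$ and $\tau$ for the length and the twist of $\alpha$. Let $W=W_0\times\RR$ be the open set where $\tau\in\RR$ is arbitrary, $\eps<\eps_0$, and the remaining coordinates lie in a fixed relatively compact open set on which $l(\sigma)<1$. The number $\eps_0\le1$ will be taken small.

\subsection{The norm of the handle}

On $X\in W$, minimising multicurves do not cross $\sigma$; this is \cite[Lemma 2.8]{MP}, and we recall the argument. By the collar lemma \cite[\S4.1]{Bus}, the $1$-neighbourhood of $\sigma$ is an annulus, and its boundary circles have length less than $\cosh1<2$. A geodesic multicurve which crosses $\sigma$ traverses this annulus in both directions, since $\sigma$ separates. Remove two opposite traversals, of total length at least $4$, and reconnect the ends along the two boundary circles. The result is shorter, and it is in the same class because $[\sigma]=0$.

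Consequently $K=\max(K_T,K_{T'})$, where $K_T$ and $K_{T'}$ are the suprema over simple closed geodesics of $T$ and $T'$. The number $K_{T'}$ does not depend on $(\eps,\tau)$, so it is bounded on $W$ independently of $\eps_0$.

For $\xi\in H_1(T,\ZZ)$ let $N(\xi)$ be the length of a minimising multicurve in the class $\xi$. Such a multicurve lies in $T$, since its components in $T'$ would have total class zero. Each primitive class of $T$ contains exactly one simple closed geodesic, and two of these geodesics cross unless their classes are proportional. So the multicurve consists of copies of one geodesic. Hence $N$ is homogeneous and subadditive, and it extends to a norm on $H_1(T,\RR)$ which gives the length of every non-separating simple closed geodesic of $T$. This is the norm of \cite{MR}. It is strictly convex: otherwise $N(\xi+\xi')=N(\xi)+N(\xi')$ for two non-proportional integral classes, and a minimising multicurve would have a crossing.

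Cutting $T$ along $\alpha$ gives a pair of pants. Let $h$ be the simple common perpendicular between the two copies of $\alpha$, and $w$ its length. The hexagon formula gives $w=2\log(1/\eps)+O(1)$ on $W$, so we may assume $w\ge15$. We normalise the twist so that $h$, followed by the path of signed length $\tau$ along $\alpha$, is a closed curve in a fixed homotopy class $\beta$. Then $(\alpha,\beta)$ is a basis of $H_1(T,\ZZ)$.

\begin{Lem}\label{lem:handle}
For all $p,q\in\RR$ we have $N(p\alpha+q\beta)\ge|p\eps+q\tau|+(w-3)|q|$.
\end{Lem}

\begin{proof}
By homogeneity and continuity we may assume that $p,q$ are coprime integers with $q>0$. The simple closed geodesic $\gamma$ of class $p\alpha+q\beta$ crosses $\alpha$ exactly $q$ times, in the same direction, and each of the complementary arcs is homotopic to $h$ with endpoints sliding on $\alpha$. So $\gamma$ is freely homotopic to a concatenation $h\,a_1\cdots h\,a_q$, where $a_i$ runs along $\alpha$ for a signed length $t_i$, and $\sum_it_i=p\eps+q\tau$.

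Lift this concatenation to an infinite broken line in $\HH$. Let $M_i$ be the perpendicular bisector of the $i$-th lift of $h$, and let $A_i$ be the lift of $\alpha$ which comes after it. In the sequence $\dots,M_i,A_i,M_{i+1},\dots$ each geodesic separates its two neighbours, and the deck transformation of $\gamma$ maps $M_i$ to $M_{i+q}$. Therefore $l(\gamma)\ge\sum_{i=1}^qd_i$, where $d_i=\dist(M_i,M_{i+1})$. The formula for self-crossing right-angled hexagons \cite[\S2.4]{Bus} gives
\[ \cosh d_i=\sinh^2(w/2)\cosh t_i+\cosh^2(w/2).\]
Hence $e^{d_i}\ge\frac12e^{|t_i|}\sinh^2(w/2)$, so that $d_i\ge|t_i|+w-3$. We conclude by summing over $i$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:sharp}}

By strict convexity, the function $x\mapsto N(x\alpha+\beta)$ reaches its minimum $D$ at a unique real number $\rho=\rho(X)$. We have $D\le w+\eps$, and so $w-3\ge\frac34D$.

Let $\xi=p\alpha+q\beta$ satisfy $N(\xi)=1$, and put $A=|p\eps+q\tau|$ and $B=|q|D$. Then $B\le1$ by the definition of $D$, and $A\le1-\frac34B$ by Lemma \ref{lem:handle}. If $\xi'=p'\alpha+q'\beta$ is another unit vector, we get
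\begin{align*}
\eps D\,|\Int(\xi,\xi')|&=D\,\big|(p\eps+q\tau)q'-(p'\eps+q'\tau)q\big|\le AB'+A'B\\
&\le B+B'-\tfrac32BB'=1-(1-B)(1-B')-\tfrac12BB'\le1.
\end{align*}
Equality requires $\{B,B'\}=\{0,1\}$. This means that, up to order and signs, the two classes are $\alpha/\eps$ and $(\rho\alpha+\beta)/D$, and these classes do give equality. As primitive classes are dense in direction,
\[ K_T=\frac1{\eps D}\ge\frac1{\eps(w+1)}.\]
This exceeds $K_{T'}$ on all of $W$ if $\eps_0$ is small. Thus \emph{a surface $X\in W$ has an extremal pair if and only if $\rho(X)$ is rational}. If $\rho(X)=p/q$ in lowest terms, the only extremal pair of simple closed geodesics consists of $\alpha$ and the geodesic of class $p\alpha+q\beta$, which intersect $q$ times with the same sign.

The norm $N$ depends continuously on $X$, and so does $\rho$, by uniqueness of the minimum. Increasing $\tau$ by $\eps$ amounts to a Dehn twist along $\alpha$, and changes $\rho$ to $\rho-1$. Hence $\rho$ takes every real value on each line $\{*\}\times\RR\subset W$. Every denominator $q$ therefore occurs. Moreover, the set of surfaces of $W$ with no extremal pair projects onto the open set $W_0\subset\RR^{6g-7}$, so its Hausdorff dimension is at least $6g-7$. \qed

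\section{The case of translation surfaces}\label{sec:flat}

In this section $X$ is a translation surface of genus $g\ge2$, defined by a holomorphic form $\omega$, and $\hol(\gamma)\in\RR^2$ is the holonomy vector of a curve $\gamma$. Every non-contractible closed curve is homotopic to a closed union of saddle connections which is no longer, so we may restrict to such curves in \eqref{eq:KVol}.

We use two classical results (see \cite{MT}). First, a half-infinite straight trajectory, directed by a unit vector $v$, which is not periodic and meets no singularity is dense in a \emph{minimal component} $Y$. This is an invariant set which is the closure of its interior, and there are finitely many in each direction. If $Y\ne X$ we call $Y$ \emph{proper}; its boundary is then a non-empty union of saddle connections parallel to $v$. We write $Y^\circ$ for the interior of $Y$ with the singularities removed. Second, on a Veech surface every direction containing a saddle connection is completely periodic \cite{Vee}. So a Veech surface has no proper minimal component.

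\subsection{Extremal homology classes}

For a smooth closed $1$-form $\varphi$, let $P(\varphi)\in H_1(X,\RR)$ be its Poincar\'e dual, defined by $c(P(\varphi))=\int_Xc\wedge\varphi$. The following is known for smooth metrics \cite{MM}; we include a proof in our setting.

\begin{Lem}\label{lem:bigger}
We have $\KVol(X)>1$.
\end{Lem}
\begin{proof}
By Lemma \ref{lem:calibration}, a class with $\|c\|\le1$ is represented by a form $df$ with $|df|\le1$ almost everywhere. Hence $\|P(\varphi)\|\le\int_X|\varphi|$, the integral being taken for the flat area. As $g\ge2$, there is a holomorphic form $F\omega$ with $F$ a non-constant meromorphic function. Let $\varphi$ and $\psi$ be its real and imaginary parts. Then
\[ \int_X|F|^2=|\Int(P(\varphi),P(\psi))|\le K\Big(\int_X|F|\Big)^2<K\Vol(X)\int_X|F|^2,\]
where the Cauchy--Schwarz inequality is strict because $|F|$ is not constant.
\end{proof}

A minimal component $Y$ in direction $v$ has an \emph{asymptotic cycle} $z_Y\in H_1(X,\RR)$, defined by
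\[ [\varphi](z_Y)=\frac1{\Vol(Y)}\int_Y\varphi(v)\]
for smooth closed forms $\varphi$ vanishing near the singularities. The flow preserves area, so for every $R>0$ the right-hand side is the mean value of $\frac1R\int\varphi$ along trajectories of length $R$ in $Y$. Closing these trajectories by paths of bounded length and letting $R\to\infty$, we see that it is at most $\|[\varphi]\|$. So $z_Y$ is well defined and belongs to $\BB$. In the same way, $c(z_Y)=1$ if the trajectories of $Y$ have zero defect for $c$.

\begin{Prop}\label{prop:alternative}
Let $\xi,\zeta\in\BB$ satisfy $\Int(\xi,\zeta)=K$. Then at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is a closed curve $\beta$ with $\Int(\xi,\beta)=K\,l(\beta)$.
\item There is a proper minimal component $Y$, in a direction $v$, such that $\Int(\xi,z_Y)=K$ and
\[ \Int(\xi,\gamma)=K\,\langle v,\hol(\gamma)\rangle\quad\text{for every closed curve }\gamma\subset Y^\circ.\]
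\end{enumerate}
If $X$ has only one singularity, then (a) holds.
\end{Prop}

\begin{proof}
The class $c=\Int(\xi,\cdot)/K$ has norm exactly $1$. Let $f$ be given by Lemma \ref{lem:calibration}, and choose closed curves $\gamma_n$ with $\Delta_c(\gamma_n)\le l(\gamma_n)/n^2$. Parametrise them periodically by arc length. The mean over $t$ of the defect of $\gamma_n|_{[t,t+n]}$ is at most $1/n$, so there are paths of length $n$ and defect at most $1/n$. Lift them so that they start in a fixed compact set. By the Arzel\`a--Ascoli theorem we get a $1$-Lipschitz map $\lambda:[0,\infty)\to\widetilde X$ with
\[ f(\lambda(t))=f(\lambda(0))+t.\]
It is a geodesic ray, all of whose subarcs have zero defect.

If the projection of $\lambda$ to $X$ is not injective, it contains a closed curve of zero defect, and (a) holds. Otherwise it meets each singularity at most once. It is then eventually a non-periodic straight trajectory, in some direction $v$, which is dense in a minimal component $Y$. Use orthonormal flat coordinates $(x,y)$ with $v=\partial_y$. In a small disk of $Y^\circ$, the function $f-y$ is constant along a dense set of vertical segments, so it depends only on $x$. Since $|df|\le1$ almost everywhere, it is constant. Thus $df=dy$ on $Y^\circ$, which gives both identities in (b).

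Suppose that $Y=X$. Then $c=[dy]$, that is, $\xi=\pm K\,P(dy)$. The class $[dx]$ has norm at most $1$, so
\[ 1\ge\big|[dx](\xi)\big|=K\Vol(X),\]
contradicting Lemma \ref{lem:bigger}. Hence $Y$ is proper, and (b) holds.

Finally, a saddle connection in the boundary of $Y$, oriented by $v$, has zero defect by continuity of $f$. If there is only one singularity it is a closed curve, and (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:veech}]
Under either hypothesis, alternative (a) always holds. Starting from a pair $(\xi,\zeta)$ which achieves the maximum in \eqref{eq:maxB}, we get a closed curve $\beta$ with $\Int(\xi,\beta)=K\,l(\beta)$. Applying the proposition again to $(-[\beta]/l(\beta),\xi)$, we get a closed curve $\alpha$ with $\Int(\alpha,\beta)=K\,l(\alpha)l(\beta)$. We may take $\alpha$ and $\beta$ to be unions of saddle connections. If there is only one singularity these saddle connections are closed, and by \eqref{eq:bilinear} two of them form an extremal pair.
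\end{proof}

\subsection{Extension to the Teichm\"uller disk}

For $M\in SL_2(\RR)$ we identify the curves and the homology of $M\cdot X$ with those of $X$. If $v,w\in\RR^2$ are independent, the set where $Mv\perp Mw$ is a geodesic $\Gamma$ of the Teichm\"uller disk, and the sine of the angle between $Mv$ and $Mw$ is $1/\cosh\dist(M\cdot X,\Gamma)$; see \cite[\S4]{BLM}.

\begin{proof}[Proof of Theorem \ref{theo:disk}(i)]
There are countably many saddle connections, hence countably many proper minimal components. Let $\mathcal Z\subset H_1(X,\RR)$ be the countable set made of their asymptotic cycles and of the integral classes. Passing from $X$ to $M\cdot X$ preserves the minimal components, and only multiplies their asymptotic cycles by positive numbers.

Assume that $M\cdot X$ has no extremal pair. We claim that there are $z\in\mathcal Z$, a proper minimal component $Y$ of $X$ in a direction $v$, and a real number $k\neq0$ such that
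\begin{equation}\label{eq:resonance}
\Int(z,\gamma)=k\,\langle Mv,M\hol(\gamma)\rangle\quad\text{for every closed curve }\gamma\subset Y^\circ,
\end{equation}
where holonomies are measured on $X$. Indeed, one application of Proposition \ref{prop:alternative} on $M\cdot X$ gives a pair achieving \eqref{eq:maxB} in which one class is a multiple of an element of $\mathcal Z$. By antisymmetry we may put this class first, and apply the proposition again. If (b) holds, we have \eqref{eq:resonance}. If (a) holds, we get a pair achieving \eqref{eq:maxB} whose first class is $[\alpha]/l(\alpha)$ for a closed curve $\alpha$. We apply the proposition a third time. Now (a) would give an extremal pair, so (b) holds, and the claim is proved.

Let us fix $z$ and $(Y,v)$, and describe the matrices $M$ satisfying \eqref{eq:resonance} for some $k\neq0$. Follow a dense trajectory of $Y$ starting on a short perpendicular segment of $Y^\circ$, and close it along this segment at two return times, the later return being closer to the starting point. We get closed curves $\gamma_1,\gamma_2\subset Y^\circ$ whose holonomies, in coordinates where $v$ is vertical, are $(x_1,y_1)$ and $(x_2,y_2)$ with $0<|x_2|<|x_1|$ and $0<y_1<y_2$. These vectors are independent. Set
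\[ w=\Int(z,\gamma_2)\hol(\gamma_1)-\Int(z,\gamma_1)\hol(\gamma_2),\]
which does not depend on $M$. If \eqref{eq:resonance} holds, the two intersection numbers are not both zero, so $w\ne0$, and moreover $\langle Mv,Mw\rangle=0$. So $M\cdot X$ lies on a geodesic determined by $z$ and $(Y,v)$. There are countably many such geodesics.

For the last assertion, note that on a stratum $K$ is locally the supremum of countably many continuous functions, one for each pair of free homotopy classes. So the surfaces with no extremal pair form a Borel set $\mathcal N$. For every $X$ the set $\{M:M\cdot X\in\mathcal N\}$ has zero Haar measure, and we conclude by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:formula}]
For each pair of closed unions of saddle connections, the subset of the disk where this pair is extremal is closed. These countably many sets cover the disk, up to a countable union of geodesics. By Baire's theorem, the union of their interiors is dense. With one singularity it is enough to use pairs of saddle connections. If their holonomies are $v$ and $w$, then $\KVol$ is locally a constant multiple of $1/(|Mv|\,|Mw|)$. This function has the first stated form if $v$ and $w$ are independent, and the second if they are parallel.
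\end{proof}

\subsection{Translation surfaces with no extremal pair}

We end with the proof of Theorem \ref{theo:disk}(ii), for a stratum $\mathcal H(k_1,\dots,k_n)$ with $n\geq2$ and all $k_i\ge1$.

Take a surface in $\mathcal H(k_1+k_2-2,k_3,\dots,k_n)$, where a point of order zero is a marked point. Split its first point by the local surgery of \cite[\S4.2]{KZ}; if $k_1$ or $k_2$ equals $1$, simply mark a second point nearby. After a rotation, we obtain a surface $X'\in\mathcal H(k_1-1,k_2-1,k_3,\dots,k_n)$ whose first two points are joined by a vertical segment $I$. By making the surgery small, we ensure that the length $t$ of $I$ is at most a quarter of the length of any non-contractible loop of $X'$.

Let $T$ be the flat torus whose lattice is generated by $(\eps,0)$ and $(\theta\eps,2t)$. We choose $\eps$ so that its area $A=2t\eps$ satisfies $4A\,K(X')<1$. We then choose $\theta$ so that no two non-zero lattice vectors are orthogonal, which excludes only countably many values. Slit $X'$ along $I$ and $T$ along a vertical segment of length $t$, which we also call $I$, and glue the two surfaces crosswise. The result $X$ belongs to $\mathcal H(k_1,\dots,k_n)$, and $H_1(X)=H_1(T)\oplus H_1(X')$ is an orthogonal sum for the intersection form. For a closed curve $\gamma$ we write $[\gamma]=\gamma_T+\gamma'$ accordingly.

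\begin{Lem}\label{lem:slit}
Every closed curve $\gamma$ of $X$ satisfies $l(\gamma)\ge|\hol(\gamma_T)|+\frac12\|\gamma'\|$, where the norm is the stable norm of $X'$.
\end{Lem}
\begin{proof}
We may assume that $\gamma$ is piecewise straight and meets the closed slit torus. Let $e$ be an excursion of $\gamma$ out of the slit torus. Let $I_e\subset I$ be the segment joining its endpoints in $X'$, and let $\hat e$ be the loop of $X'$ formed by $e$ and $I_e$. If $\hat e$ is contractible, then $l(e)\ge l(I_e)$, because $X'$ is non-positively curved and $I_e$ is geodesic. Otherwise $l(\hat e)\ge4t\ge4l(I_e)$, so that $l(e)-l(I_e)\ge\frac12l(\hat e)$. In both cases
\[ l(e)\ge l(I_e)+\tfrac12\|[\hat e]\|.\]
Replacing each $e$ by $I_e$ turns $\gamma$ into a closed curve of $T$ in the class $\gamma_T$, and $\sum_e[\hat e]=\gamma'$. The lemma follows by summing over the excursions.
\end{proof}

Let $\alpha,\beta$ be closed curves of $X$, and put $v=\hol(\alpha_T)$ and $w=\hol(\beta_T)$. By Lemma \ref{lem:slit},
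\[ A\Int(\alpha,\beta)\le|v\wedge w|+A\,K(X')\,\|\alpha'\|\,\|\beta'\|\le|v|\,|w|+\tfrac14\|\alpha'\|\,\|\beta'\|\le l(\alpha)l(\beta).\]
Equality throughout would force $\|\alpha'\|\,\|\beta'\|=0$ and $|v\wedge w|=|v|\,|w|>0$, which our choice of $\theta$ excludes. So every pair of closed curves has ratio strictly less than $1/A$.

On the other hand, $T$ has a horizontal closed geodesic $\alpha$ disjoint from the slit. Its vertical direction is irrational, so it also has an infinite vertical trajectory disjoint from the slit. Closing a piece of length $R$ of this trajectory by a path of bounded length, we get curves $\beta_R$ of $X$ with $l(\beta_R)=R+O(1)$ and $\Int(\alpha,\beta_R)=l(\alpha)R/A+O(1)$. Hence $K(X)=1/A$, and $X$ has no extremal pair. \qed

\begin{thebibliography}{Bou25}

\bibitem[BKP]{BKP} F. Balacheff, S. Karam and H. Parlier. The minimal length product over homology bases of manifolds. \emph{Math. Ann.} 380 (2021), 825--854.

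\bibitem[BS]{BS} J. Birman and C. Series. Geodesics with bounded intersection number on surfaces are sparsely distributed. \emph{Topology} 24 (1985), 217--225.

\bibitem[Bou23]{Bou23} J. Boulanger. Algebraic intersection, lengths and Veech surfaces. arXiv:2309.17165.

\bibitem[Bou25]{Bou25} J. Boulanger. Algebraic interaction strength for translation surfaces with multiple singularities. arXiv:2509.05210.

\bibitem[BLM]{BLM} J. Boulanger, E. Lanneau and D. Massart. Algebraic intersection for a family of Veech surfaces. arXiv:2110.14235.

\bibitem[BP]{BP} J. Boulanger and I. Pasquinelli. Algebraic intersections on Bouw--M\"oller surfaces and more general convex polygons. arXiv:2409.01711.

\bibitem[Bus]{Bus} P. Buser. \emph{Geometry and spectra of compact Riemann surfaces}. Birkh\"auser, 1992.

\bibitem[CKM]{CKM} S. Cheboui, A. Kessi and D. Massart. Algebraic intersection for translation surfaces in a family of Teichm\"uller disks. \emph{Bull. Soc. Math. France} 149 (2021), 613--640.

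\bibitem[DU]{DU} G. Daskalopoulos and K. Uhlenbeck. Transverse measures and best Lipschitz and least gradient maps. \emph{J. Differential Geom.} 127 (2024).

\bibitem[FLM]{FLM} J. Farre, O. Landesberg and Y. Minsky. Minimizing laminations in regular covers, horospherical orbit closures, and circle-valued Lipschitz maps. arXiv:2306.14296.

\bibitem[JP]{JP} M. Jiang and H. Pan. Algebraic intersection for hyperbolic surfaces. arXiv:2404.15921.

\bibitem[Ker]{Ker} S. Kerckhoff. Earthquakes are analytic. \emph{Comment. Math. Helv.} 60 (1985), 17--30.

\bibitem[KZ]{KZ} M. Kontsevich and A. Zorich. Connected components of the moduli spaces of Abelian differentials with prescribed singularities. \emph{Invent. Math.} 153 (2003), 631--678.

\bibitem[Mas]{Mas} D. Massart. \emph{Normes stables des surfaces}. PhD thesis, \'Ecole Normale Sup\'erieure de Lyon, 1996.

\bibitem[MM]{MM} D. Massart and B. Muetzel. On the intersection form of surfaces. \emph{Manuscripta Math.} 143 (2014), 19--49.

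\bibitem[MP]{MP} D. Massart and H. Parlier. On the homology length spectrum of surfaces. arXiv:1406.5432.

\bibitem[MT]{MT} H. Masur and S. Tabachnikov. Rational billiards and flat structures. In \emph{Handbook of dynamical systems}, Vol. 1A, North-Holland, 2002, 1015--1089.

\bibitem[MR]{MR} G. McShane and I. Rivin. Simple curves on hyperbolic tori. \emph{C. R. Acad. Sci. Paris S\'er. I} 320 (1995), 1523--1528.

\bibitem[Mir]{Mir} M. Mirzakhani. Growth of the number of simple closed geodesics on hyperbolic surfaces. \emph{Ann. of Math.} 168 (2008), 97--125.

\bibitem[Mon]{Mon} P. Montealegre. On the stable norm of slit tori and the Farey sequence. arXiv:2310.05570.

\bibitem[Thu]{Thu} W. Thurston. Minimal stretch maps between hyperbolic surfaces. arXiv:math/9801039.

\bibitem[Tor]{Tor} T. Torkaman. Intersection number, length, and systole on compact hyperbolic surfaces. arXiv:2306.09249.

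\bibitem[Vee]{Vee} W. Veech. Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards. \emph{Invent. Math.} 97 (1989), 553--583.

\bibitem[Wol]{Wol} S. Wolpert. On the symplectic geometry of deformations of a hyperbolic surface. \emph{Ann. of Math.} 117 (1983), 207--234.

\end{thebibliography}
\end{document}
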